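# Global Equilibrium Selection by Dividend Injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano and Toda propose to resolve the indeterminacy of pure bubble models by giving the asset a small dividend, and they prove local determinacy in several models. We prove global uniqueness in nonstationary economies with heterogeneous agents of arbitrary lifespans, borrowing constraints, capital, and aggregate risk traded in complete markets. Suppose that relative risk aversion is at most 2 and the capital–labor elasticity of substitution is at least 1. Then every dividend whose ratio $d_t$ to trend satisfies $\sum_t\sqrt{d_t}=\infty$ leaves exactly one equilibrium. The bound 2 and the square-root condition are both sharp. If the pure bubble economy has an equilibrium whose bubble never fades, it has only one, and every vanishing dividend that grows almost as fast as the economy selects it.

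**Keywords:** bubble, dividend injection, global uniqueness, life cycle, sunspots.

**JEL codes:** D51, D53, E44, G12.

## 1 Introduction

A rational bubble is the part of an asset's price that future dividends do not account for. Most models of the phenomenon use a "pure bubble", an asset without dividends, and they typically have a continuum of equilibria. The asset can be worthless, fade away, crash at a random date, or keep pace with the economy. Applied work often picks the last outcome.

Hirano and Toda (2023) offer a reason for this choice. If the interest rate $R_f$ without the bubble is below the growth rate $G$, they let the asset pay a small dividend growing at a rate $G_d\in(R_f,G)$. Along a path where the asset becomes negligible, this dividend would have infinite value, so such paths disappear. In several models they then show that exactly one equilibrium converges to the bubbly steady state. As they point out, this leaves room for cycles, chaos, and other steady states.

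This paper shows that dividend injection works globally. Our model allows heterogeneous agents with finite or infinite lives, borrowing constraints, capital accumulation, and aggregate risk. It requires no stationarity. Relative risk aversion may be as high as 2, so income effects may dominate substitution effects. We obtain three sets of results.

1. **Uniqueness.** If the ratio $d_t$ of dividends to trend satisfies $\sum_t\sqrt{d_t}=\infty$, there is exactly one equilibrium (Theorem 1). Thus the single summable perturbation $d_t=\varepsilon/(1+t)^2$ works in every economy of the class, from every initial condition.
2. **Selection.** The pure bubble economy has at most one equilibrium whose bubble never fades. If it has one, there is $\theta<1$ such that every vanishing dividend with $G_d>\theta G$ selects it (Theorem 2).
3. **Geometric dividends.** In stochastic endowment economies without borrowing, the original condition $R_f<G_d<G$ yields a globally unique equilibrium, which is bubbly (Theorem 3). In deterministic life-cycle economies with capital and a bubbly steady state, we obtain global uniqueness for $G_d$ close to $G$, together with a turnpike theorem (Theorem 4).

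The proofs attach to any two equilibria a quantity that starts out nonnegative and increases whenever their allocations differ. Its growth forces the price of long-term bonds to become large in at least one of the two equilibria. Dividends rule this out, because their present value must be finite.

Our assumptions have content. Utility is additively separable, every living agent has a positive (possibly small) endowment of goods, and Arrow securities are traded. We do not cover uninsurable idiosyncratic risk or the leveraged entrepreneurs of Hirano and Toda (2023, §4).

### 1.1 Related literature

Small dividends have long served as a refinement in monetary theory (Brock and Scheinkman, 1980). That low interest rates can make a bubble necessary was recognized by Wilson (1981) and Tirole (1985) and proved in workhorse models by Hirano and Toda (2025). The closest global results concern deterministic economies with two-period lives. Pham and Toda (2025, 2026) characterize the equilibria of Tirole's model when saving increases with the interest rate, and Bosi, Le Van, and Pham (2025) treat exchange economies. These papers allow some preferences and technologies that we exclude. Their uniqueness arguments order equilibria by the initial asset price, and no such ordering is available here.

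Beyond two-period lives, uniqueness is known for exchange economies under gross substitutability, for which the standard sufficient condition is risk aversion at most 1. See Kehoe, Levine, Mas-Colell, and Woodford (1991) and, with solvency constraints, Bloise and Citanna (2015). Our market structure is close to that of Gottardi and Kubler (2015). With high risk aversion, cycles and indeterminacy are robust (Grandmont, 1985; Kehoe and Levine, 1990).

The bound 2 appears in Grandmont's analysis and in the two-good results of Chipman and of Loi and Matta surveyed by Toda and Walsh (2024). We use it through the monotonicity of $c\sqrt{u'(c)}$. We claim no novelty for that device or for its consequences in finite economies. Our contribution concerns the infinite horizon, where aggregate resources can have infinite value and even logarithmic utility admits a continuum of equilibria. The series in Proposition 3.1 is a two-equilibrium analogue of the efficiency criterion of Cass (1972) and Balasko and Shell (1980). The estimates adapt ideas from value-loss turnpike theory (McKenzie, 1976) and from energy methods for networks and elliptic equations (Nash-Williams, 1959; Toupin, 1965).

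## 2 Motivating example

Consider the economy of Samuelson (1958) in detrended units. Generation $t$ has endowments $(a,b_{t+1})$ and utility $u(c_t^y)+\pi u(c_{t+1}^o)$, where $u'(c)=c^{-\gamma}$. The initial old own an asset with dividend $D_t$ and price $P_t$. Write $A_t=P_t+D_t$. A sequence $P_t\in(0,a)$ is an equilibrium if and only if
$$P_t(a-P_t)^{-\gamma}=\pi A_{t+1}(b_{t+1}+A_{t+1})^{-\gamma}.\tag{2.1}$$

If $\gamma>1$, the right-hand side is not monotone in $A_{t+1}$. Its elasticity nevertheless lies in $(-1,1)$ as long as $\gamma\le2$. Taking logarithms in (2.1), any two equilibria $P,\tilde P$ then satisfy
$$\left|\log\frac{P_{t+1}}{\tilde P_{t+1}}\right|\ge\left|\log\frac{P_t}{\tilde P_t}\right|+\frac\gamma a|P_t-\tilde P_t|.\tag{2.2}$$
Distinct equilibria therefore drift apart, and at most one can stay away from zero. We will extend (2.2) to economies whose state includes capital, shocks, and a wealth distribution. The example also shows how much a general theorem can claim.

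**Proposition 2.1.** *The following statements hold.*

*(i) For every $\gamma>2$, there is an economy (2.1) with constant endowments that has a continuum of equilibria whenever $\sup_tD_t$ is small enough.*

*(ii) If $\sum_t\sqrt{D_t}<\infty$, there is an economy (2.1) with $\gamma=a=\pi=1$ and $b_t\in[1/2,2]$ that has a continuum of equilibria under the dividend $\varepsilon D$, for every $\varepsilon\in(0,1]$.*

Proofs not given in the text are in Appendix A.

## 3 Global equilibrium selection

### 3.1 Setup

**Uncertainty.** There is an event tree with root $s_0$ in which each node has a finite, nonempty set of successors. Let $S_t$ be the set of date-$t$ nodes, $S_j(s)$ the set of nodes $j$ periods after $s$, and $s^-$ the predecessor of $s$. We write $\sigma\succeq s$ if $\sigma\in S_j(s)$ for some $j\ge0$. There is one good, measured at date $t$ in units of the trend $G^t$.

**Agents.** Agent $i$ is alive on a connected set of nodes $S^i$, finite or infinite, whose earliest node is $s^i$. Her utility is
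$$\sum_{s\in S^i}\pi_i(s)u_{is}(c_i(s)),$$
where an infinite sum means the lower limit of its partial sums by date. The weights $\pi_i(s)>0$ combine discounting, beliefs, and survival. She has goods $y_i(s)$ and labor $\ell_i(s)\ge0$, with $\sum_i\ell_i(s)=1$. Sums over $i$ run over living agents, and $\pi_i=0$ outside $S^i$.

**Production and the asset.** Investing $k(s^-)$ yields $f_s(k(s^-))$ at $s$, including undepreciated capital. The gross return and the wage are
$$R(s)=f_s'(k(s^-)),\qquad\omega(s)=f_s(k(s^-))-R(s)k(s^-).$$
In an *endowment economy*, $f_s$, $k$, $R$, and $\omega$ are all zero. An asset in unit supply pays $D(s)\in[0,1]$ and has price $P(s)\ge0$. We put $A=P+D$.

**Budget constraints.** Let $p(s)>0$ be the date-0 price of the good at $s$, with $p(s_0)=1$, and let $q(\sigma)=p(\sigma)/p(\sigma^-)$. Agent $i$ chooses consumption $c_i\ge0$ and financial wealth $w_i$ subject to
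$$c_i(s)+\sum_{\sigma\in S_1(s)}q(\sigma)w_i(\sigma)=y_i(s)+\ell_i(s)\omega(s)+w_i(s),\qquad s\in S^i,\tag{3.1}$$
with $w_i=0$ outside $S^i$. Each agent is either *constrained*, meaning that $w_i\ge0$ is required, or a *borrower*, who faces no such restriction.

Agents born after date 0 start with no wealth. Those alive at date 0 have *initial holdings* $x_i^0,k_i^0\ge0$, with $\sum_ix_i^0=1$ and $\sum_ik_i^0=k(s_0^-)$, so that
$$w_i(s_0)=x_i^0A(s_0)+k_i^0R(s_0).\tag{3.2}$$

**Definition.** An *equilibrium* is a tuple $(p,P,k,c,w)$ such that every agent maximizes utility and, at every node,
$$P(s)=\sum_{\sigma\in S_1(s)}q(\sigma)A(\sigma),\qquad1=\sum_{\sigma\in S_1(s)}q(\sigma)R(\sigma),\tag{3.3}$$
$$\sum_iw_i(s)=A(s)+R(s)k(s^-).\tag{3.4}$$
With production we require $k>0$, including at $s_0^-$. In an endowment economy we drop the second equation in (3.3).

We identify equilibria that have the same $(P,k,c,w)$. Convergence of equilibria means convergence of these variables at every node. Summing (3.1) over agents gives goods market clearing,
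$$\sum_i(c_i(s)-y_i(s))+k(s)=D(s)+f_s(k(s^-)).\tag{3.5}$$
Iterating (3.3) gives
$$\sum_{\sigma\succeq s}p(\sigma)D(\sigma)\le p(s)A(s).\tag{3.6}$$
There is a *bubble* at $s$ if this inequality is strict.

We maintain the following assumptions, for some constants $M\ge1$, $\beta\in(0,1)$, and $\bar k>0$.

**Assumption 1.** Each $u_{is}$ is $C^2$ on $(0,\infty)$, with $u_{is}'>0$, $u_{is}(1)=0$, $u_{is}'(1)=1$, $u_{is}(0)=u_{is}(0+)$, and
$$\frac1M\le-\frac{cu_{is}''(c)}{u_{is}'(c)}\le2.$$

**Assumption 2.** With production, each $f_s:\mathbb R_+\to\mathbb R_+$ is continuous, concave, and $C^2$ on $(0,\infty)$, with $f_s'>0$, $f_s'(0+)=\infty$, and
$$\frac1M\le-\frac{kf_s''(k)}{f_s'(k)}\le1-\frac{kf_s'(k)}{f_s(k)}\qquad(0<k\le\bar k).$$

**Assumption 3.**

(i) At most $M$ agents are alive at any node. For each $\sigma\ne s_0$, some agent is alive at both $\sigma^-$ and $\sigma$.

(ii) We have $y_i(s)\ge1/M$ on $S^i$, $\ \sum_iy_i(s)+1+f_s(\bar k)\le\bar k$, and $k(s_0^-)\le\bar k$.

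(iii) For all $s\in S^i$ and $j\ge0$, $\ \sum_{\sigma\in S_j(s)}\pi_i(\sigma)\le M\beta^j\pi_i(s)$.

(iv) If $i$ is a borrower, then $\pi_i(s)\ge\pi_i(s^i)/M$ on $S^i$.

The upper bound in Assumption 2 says that the elasticity of substitution is at least 1. Cobb–Douglas production with any depreciation rate satisfies it. Assumption 3(iii) is uniform impatience, in the spirit of Santos and Woodford (1997). Together with (iv), it gives borrowers bounded lifespans.

### 3.2 Uniqueness of equilibrium

Let $d_t=\min_{s\in S_t}D(s)$ and $\bar d_t=\max_{s\in S_t}D(s)$. A dividend growing at rate $G_d$ has $d_t$ proportional to $(G_d/G)^t$.

**Theorem 1 (Global uniqueness).** *An equilibrium exists for every dividend process and all initial holdings. If $\sum_t\sqrt{d_t}=\infty$, it is unique.*

By Proposition 2.1, neither the bound 2 nor the condition on dividends can be weakened.

Uniqueness follows from a comparison of two equilibria, the second marked by tildes. Define
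$$g=\sqrt{p\tilde p},\qquad H_t=\sum_{s\in S_t}g(s),\qquad\Delta=\sum_i|c_i-\tilde c_i|+\left|\sqrt\omega-\sqrt{\tilde\omega}\right|.$$

**Proposition 3.1.** *Consider equilibria with dividends $D$ and $\tilde D$ and the same initial holdings. If $\sum_t1/H_t=\infty$, then*
$$\sum_sg(s)\Delta(s)^2\le C\sum_sg(s)\left(\sqrt{D(s)}-\sqrt{\tilde D(s)}\right)^2,$$
*where $C$ depends only on $M,\beta,\bar k$. If moreover $D=\tilde D$, the equilibria coincide.*

*Proof of Theorem 1.* Existence is proved in §A.2. For two equilibria with dividend $D$, the Cauchy–Schwarz inequality and (3.6) give $\sum_tH_td_t\le\sqrt{A(s_0)\tilde A(s_0)}<\infty$. Since
$$\sum_t\sqrt{d_t}\le\Big(\sum_tH_td_t\Big)^{1/2}\Big(\sum_t1/H_t\Big)^{1/2},\tag{3.7}$$
we have $\sum_t1/H_t=\infty$. Now apply Proposition 3.1. ∎

### 3.3 The selected equilibrium

Let $Q_t=\sum_{s\in S_t}p(s)$ be the price of a bond that pays the trend $G^t$ at date $t$. With a constant interest rate $R_f$, we have $Q_t=(G/R_f)^t$. Boundedness of $Q_t$ thus generalizes the condition that the interest rate is at least the growth rate.

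Call an equilibrium of the pure bubble economy ($D=0$) *persistent* if $\inf_sP(s)>0$. By (3.3), it satisfies $Q_t\le P(s_0)/\inf_sP(s)$.

**Theorem 2 (Selection).** *The pure bubble economy has at most one equilibrium with $\sup_tQ_t<\infty$, and hence at most one persistent equilibrium. Suppose $\mathcal E^*$ is a pure bubble equilibrium with $\sup_tQ_t^*<\infty$.*

*(i) If $\sum_t\sqrt{d_t}=\infty$ and $\sum_t\bar d_t<\infty$, the unique equilibrium with dividend $\varepsilon D$ converges to $\mathcal E^*$ as $\varepsilon\downarrow0$.*

*(ii) If $\mathcal E^*$ is persistent, there is $\theta\in(0,1)$ with the following properties. Whenever $\liminf_td_t^{1/t}>\theta$, all equilibria with dividend $\varepsilon D$ converge to $\mathcal E^*$ as $\varepsilon\downarrow0$. Moreover, every other pure bubble equilibrium has $\limsup_tQ_t^{1/t}\ge1/\theta$.*

Part (ii) explains why dividends may grow more slowly than the economy. In every rival equilibrium, the lower limit of long-term bond yields is at most $\theta G$, so there is a gap below $G$ in which to place $G_d$. The selected equilibrium does not depend on the timing or the riskiness of the dividend.

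The first statement also applies to equilibria with $P=0$. Hence an economy of our class with no long-lived asset has at most one equilibrium with bounded $Q_t$.

## 4 Applications

Theorem 2 assumes that $\mathcal E^*$ exists. In the next two settings we construct it, and we prove exact uniqueness under geometric dividends.

### 4.1 Endowment economy with aggregate risk

Consider an endowment economy in which all agents are constrained. Define the autarky Arrow prices
$$q^0(\sigma)=\max_i\frac{\pi_i(\sigma)u_{i\sigma}'(y_i(\sigma))}{\pi_i(\sigma^-)u_{i\sigma^-}'(y_i(\sigma^-))},$$
where the maximum is over agents alive at both nodes. The low interest condition is that, for some $\rho\in(0,1)$ and some function $v$ with $0<\inf v\le\sup v\le1$,
$$\sum_{\sigma\in S_1(s)}q^0(\sigma)v(\sigma)\ge v(s)/\rho\quad\text{for all }s.\tag{4.1}$$
With a constant autarky rate $R_f<G$, take $v=1$ and $\rho=R_f/G$. If $q^0$ is given by an irreducible matrix over finitely many Markov states, we may take $1/\rho$ to be its dominant root, provided that root exceeds 1. Conditions of this kind appear in Aiyagari and Peled (1991) and Bloise and Citanna (2019).

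**Theorem 3.** *Suppose (4.1) holds and $\limsup_td_t^{1/t}>\rho$. Then the following statements hold.*

*(i) For each $\varepsilon\in(0,1]$, the economy with dividend $\varepsilon D$ has exactly one equilibrium. Its asset price has a positive lower bound independent of $s$ and $\varepsilon$.*

*(ii) If $\sum_t\bar d_t<\infty$, this equilibrium has a bubble at every node.*

*(iii) The pure bubble economy has exactly one persistent equilibrium, and it is the limit as $\varepsilon\downarrow0$.*

For example, consider the alternating-endowment economy of Kocherlakota (1992), in which risk aversion equals 2. Hirano and Toda (2023, §3.4) construct its bubbly steady state but do not establish determinacy. Theorem 3 gives global uniqueness for every $G_d\in(R_f,G)$.

### 4.2 Life-cycle production economy

Now let the tree have one node per date. This covers many-period versions of Tirole (1985), such as the life-cycle model of Auerbach and Kotlikoff (1987) with inelastic labor, no government, and positive endowments.

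We need a term, on any tree, for a solution of the equilibrium equations with unrestricted initial conditions. Let $\mu_i(s)=\pi_i(s)u_{is}'(c_i(s))$. For $\sigma^-,\sigma\in S^i$, the Euler condition is
$$\mu_i(\sigma)\le q(\sigma)\mu_i(\sigma^-),\quad\text{with equality if $i$ is a borrower or $w_i(\sigma)>0$.}\tag{4.2}$$
A *path* is a tuple that satisfies (3.1), (3.3), (3.4), (4.2), and the restrictions on wealth other than (3.2), with $k(s_0^-)\le\bar k$, $\inf c>0$, and $\sup|w|<\infty$. It is *persistent* if $D=0$ and $\inf P>0$.

A bubbly steady state is a persistent path. It exists when steady-state saving at the interest rate $G$ exceeds golden-rule investment. We say that one path *approaches* another if the differences in consumption, wealth, wages, and the asset price vanish geometrically as $t\to\infty$.

**Theorem 4.** *Suppose the economy is deterministic and has a persistent path $\mathcal E^*$.*

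*(i) Every persistent path approaches $\mathcal E^*$.*

*(ii) There is $\theta\in(0,1)$ such that, for all $\lambda\in(\theta,1)$, $\varepsilon\in(0,1]$, and initial holdings, the economy with $D_t=\varepsilon\lambda^t$ has exactly one equilibrium. Either (a) it has a bubble and approaches $\mathcal E^*$, or (b) it has no bubble and $p_t\to0$ geometrically.*

*(iii) Case (a) always holds if relative risk aversion is at most 1. It also holds if $\varepsilon$ is small and the initial holdings are close to holdings for which $\mathcal E^*$ is an equilibrium. In both situations a persistent equilibrium exists for the given holdings, and it is the limit as $\varepsilon\downarrow0$.*

When $\mathcal E^*$ is a steady state, part (i) excludes a second bubbly steady state, as well as persistent cyclic or chaotic paths. We do not identify $\theta$ with $R_f/G$. Nor do we exclude case (b) for distant initial conditions when risk aversion exceeds 1.

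### 4.3 Stochastic bubbles

Enlarge the tree by signals that affect no fundamentals and whose probabilities are commonly known and bounded away from zero. An equilibrium of the original economy remains an equilibrium once Arrow prices are multiplied by the signal probabilities. Under Theorem 1 or 3 it is the only one, so sunspots do not matter.

In the endowment model of Weil (1987), it is immaterial whether claims on the signals are traded. The young hold the entire asset, so any equilibrium becomes one in our sense when Arrow securities are priced at their marginal rates of substitution. Under our assumptions, dividend injection therefore eliminates partial crashes and all other sunspot fluctuations in that model, along with the total collapses discussed by Hirano and Toda (2023, §5.1).

## 5 Conclusion

With risk aversion at most 2 and an elasticity of substitution at least 1, an asymptotically negligible dividend determines the equilibrium globally. As the dividend vanishes, it selects the persistent bubble whenever one exists. The main open question is how much of this survives with incomplete markets, since our comparison of equilibria uses the Euler condition state by state.

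## Appendix A Proofs

Throughout, $C$ is a positive constant that may change from line to line. Unless stated otherwise, it depends only on $M,\beta,\bar k$ and on the bounds of any path involved that is not an equilibrium. Write $n_i=c_i-y_i-\ell_i\omega$ and $k^-=k(s^-)$. By Assumption 1, $u_{is}'(c)$ lies between $c^{-2}$ and $c^{-1/M}$.

### A.1 Preliminaries

**Lemma A.1.** *(i) Every equilibrium is a path, with $1/C\le c_i\le C$ and $|w_i|,A,k,\omega\le C$.*

*(ii) Along any path,*
$$\mu_i(s)w_i(s)=\sum_{\sigma\succeq s}\mu_i(\sigma)n_i(\sigma),\tag{A.1}$$
$$q(\sigma)=\max_i\mu_i(\sigma)/\mu_i(\sigma^-)\quad\text{whenever }A(\sigma)>0.\tag{A.2}$$

*(iii) A path that satisfies (3.2) is an equilibrium.*

*Proof.* (i) By (3.5), Assumption 3(ii), and induction, $c_i,k,\omega\le\bar k$. An optimal plan has finite utility, because its terms are at most $C\pi_i(s)$ and never saving or borrowing is feasible.

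Let $i$ be constrained. Her saving at $s$ is $b=w_i(s)-n_i(s)\ge\max\{0,1/M-c_i(s)\}$. If $b>0$, multiply her wealth at all nodes after $s$ by $1-h$, where $h\in(0,1)$. Consumption rises by $hb$ at $s$ and falls by $hn_i(\sigma)$ at each later node $\sigma$. Where $n_i(\sigma)>0$, it remains at least $y_i(\sigma)\ge1/M$. So the utility loss at $\sigma$ is at most $Ch\pi_i(\sigma)$. Optimality and Assumption 3(iii) give $u_{is}'(c_i(s))b\le C$ as $h\downarrow0$. Hence $w_i(s)\le C$ and
$$u_{is}'(c_i(s))(1/M-c_i(s))\le C.\tag{A.3}$$
Both bounds are immediate if $b=0$.

Let $i$ be a borrower. Her life is finite, so her optimum is interior and $\mu_i$ is proportional to $p$. This gives (A.1) and hence $\sum_{\sigma\in S^i}\mu_i(\sigma)n_i(\sigma)\ge0$. Each term is at most $C\pi_i(\sigma)$, because $n_i>0$ implies $c_i\ge1/M$. Therefore $-\mu_i(s)n_i(s)\le C\pi_i(s^i)\le C\pi_i(s)$, which yields (A.3) again.

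In both cases (A.3) implies $c_i\ge1/C$. Varying a single $w_i(\sigma)$ now gives (4.2). The wealth of borrowers is bounded by (A.1), and $A$ is bounded by (3.4).

(ii) By (3.1) and (4.2),
$$\mu_i(s)w_i(s)=\mu_i(s)n_i(s)+\sum_{\sigma\in S_1(s)}\mu_i(\sigma)w_i(\sigma).\tag{A.4}$$
Iterate. The remainder after $j$ steps is $O(\beta^j)$, which proves (A.1). If $A(\sigma)>0$, some agent has $w_i(\sigma)>0$ by (3.4), which proves (A.2).

(iii) Any feasible plan $(\hat c_i,\hat w_i)$ satisfies (A.4) with the same $\mu_i$ and with $\ge$ in place of equality. By concavity, its utility gain through date $T$ is at most $\sum_{S_{T+1}}\mu_i(w_i-\hat w_i)$. This is at most $O(\beta^T)$ for a constrained agent and is eventually zero for a borrower. ∎

### A.2 Existence of equilibrium

*Step 1. Limits of equilibria.* Take a sequence of equilibria with fixed initial holdings, with $A>0$ everywhere, and with dividends converging at each node. By Lemma A.1, $(c,w,P,k)$ is uniformly bounded and $c\ge1/C$. By (A.2), each $q(\sigma)$ stays in a compact subset of $(0,\infty)$. With production, $f_\sigma'(k(\sigma^-))\le1/q(\sigma)$ keeps each $k(\sigma^-)$ away from zero. A diagonal subsequence therefore converges to a path satisfying (3.2), which is an equilibrium. The same argument applies to equilibria of economies truncated at dates $T\to\infty$.

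*Step 2. Truncated economies.* End all lives by date $T$, and set $D=1$ and $P=k=0$ on $S_T$. With production, replace $f_s$ beyond $\bar k$ by a bounded, increasing, strictly concave $C^1$ extension.

Given a strictly positive price vector $p$ on the truncated tree, (3.3) determines $P$ and $k$ as continuous functions of $p$. In terms of expenditures $p(s)c_i(s)$, each budget set is a nonempty polytope with a fixed constraint matrix and a continuous right-hand side. Demand is therefore single-valued and continuous. Let $E(s)$ be the left-hand side of (3.5) minus the right-hand side. Then $E$ is continuous, homogeneous of degree zero in $p$, and bounded below. The lifetime budgets and (3.3) give $p\cdot E=0$.

Suppose $p^n\to p\ne0$ while $E$ stays bounded. Consumption and wages are then bounded, so the proof of Lemma A.1(i) bounds $w$ and keeps $c$ away from zero. By (4.2), $p(\sigma^-)>0$ implies $p(\sigma)>0$, so some terminal node $\sigma$ has a positive limit price. Since $A(s_0)\le\sum_iw_i(s_0)$ is bounded and $p^n(s_0)A(s_0)\ge p^n(\sigma)$, we get $p(s_0)>0$. Thus $p$ is strictly positive.

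It follows that $\max_sE(s)\to\infty$ as prices approach a nonzero boundary point. A function with these five properties has a strictly positive zero (Mas-Colell, Whinston, and Green, 1995, Proposition 17.C.1). At this zero, (3.5) gives $k\le\bar k$, so the extension of $f_s$ is irrelevant. Multiply (3.5) by $p$ and sum over $\sigma\succeq s$. Since agents born after $s$ have net trades of zero value, we obtain (3.4). So the truncated economy has an equilibrium with $A>0$, and Step 1 completes the proof. ∎

### A.3 Comparison of two paths

Given two paths, define at each node
$$r_i=\sqrt{\frac{u_{is}'(c_i)}{u_{is}'(\tilde c_i)}},\qquad Z=f_s(k^-)+f_s(\tilde k^-)-2\sqrt{\omega\tilde\omega},$$
$$\phi=\sum_i\left(r_iw_i+\frac{\tilde w_i}{r_i}\right)-2\sqrt{A\tilde A}-Z.$$
Put $\nu=\sqrt\beta$ and
$$\Phi_t=\sum_{S_t}g\phi,\qquad X_t=\sum_{S_t}g\Delta^2,\qquad\xi_t=\sum_{S_t}g\left(\sqrt D-\sqrt{\tilde D}\right)^2.$$
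Part (i) of the next lemma is the general form of (2.2).

**Lemma A.2.** *The following statements hold.*

*(i) $\Phi_{t+1}\ge\Phi_t+X_t/C-\xi_t$.*

*(ii) $\Phi_0\ge0$ if the paths are equilibria with the same initial holdings.*

*(iii) For every integer $m\ge0$, $\ |\Phi_t|\le C\big(H_t\sum_{j<m}\nu^jX_{t+j}\big)^{1/2}+C\beta^mH_t$.*

*(iv) If $\inf\tilde P>0$, then $|\Phi_t|\le C\sum_{j\ge0}\nu^jX_{t+j}$, where $C$ also depends on $\inf\tilde P$.*

*Proof. Step 1. Households at one node.* Expanding the right-hand side verifies that
$$r_in_i+\tilde n_i/r_i=c_i+\tilde c_i-2y_i-2\ell_i\sqrt{\omega\tilde\omega}-e_i,$$
where
$$e_i=(1-r_i)\left(c_i-\frac{\tilde c_i}{r_i}\right)+y_i\frac{(r_i-1)^2}{r_i}+\ell_i\left(\sqrt{r_i\omega}-\sqrt{\tilde\omega/r_i}\right)^2.$$
Since risk aversion is at most 2, $c\sqrt{u_{is}'(c)}$ is nondecreasing. Thus $c_i\ge\tilde c_i$ implies $r_i\le1$ and $r_ic_i\ge\tilde c_i$, and both inequalities reverse if $c_i\le\tilde c_i$. So the first term of $e_i$ is nonnegative.

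By Assumption 1 and the bounds on consumption, $|r_i-1|$ and $|c_i-\tilde c_i|$ are within constant multiples of each other. Also,
$$\left|\sqrt\omega-\sqrt{\tilde\omega}\right|\le\left|\sqrt{r_i\omega}-\sqrt{\tilde\omega/r_i}\right|+C|r_i-1|.$$
Since $y_i\ge1/M$ and $\sum_i\ell_i=1$, it follows that $\sum_ie_i\ge\Delta^2/C$. Using (3.5), we obtain
$$\sum_i(r_in_i+\tilde n_i/r_i)\le D+\tilde D+Z-k-\tilde k-\Delta^2/C.\tag{A.5}$$

*Step 2. Households across nodes.* Let $i$ be alive at $s$ and at $\sigma\in S_1(s)$. Write $m_i=\mu_i(\sigma)/\mu_i(s)$. Then
$$\frac{g(\sigma)r_i(\sigma)}{g(s)r_i(s)}=\sqrt{q(\sigma)\tilde q(\sigma)m_i/\tilde m_i}.$$
By (4.2), this equals $q(\sigma)$ for a borrower, and it is at least $q(\sigma)$ if $w_i(\sigma)>0$. In all cases,
$$g(\sigma)r_i(\sigma)w_i(\sigma)\ge g(s)r_i(s)q(\sigma)w_i(\sigma).$$
The symmetric inequality holds for $\tilde w_i/r_i$. Let $W=\sum_i(r_iw_i+\tilde w_i/r_i)$. Newborn and departed agents have no wealth, so (3.1) and (A.5) give
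$$\sum_{S_1(s)}gW\ge g(s)\left[W-D-\tilde D-Z+k+\tilde k+\Delta^2/C\right](s).\tag{A.6}$$

*Step 3. Capital and the asset.* As capital varies in $(0,\bar k]$, $\log R$ is a function of $\log\omega$ with slope $-\omega/(Rk)=1-f_s/(kf_s')$. The upper bound in Assumption 2 says that $kf_s'/f_s$ is nondecreasing. Hence $\log R$ is convex in $\log\omega$.

At a node $\sigma\in S_1(s)$, the capital stock whose wage is $\sqrt{\omega\tilde\omega}$ therefore has a return of at most $\sqrt{R\tilde R}$. Bounding $f_\sigma$ by its tangent at that stock gives $Z(\sigma)\le\sqrt{R(\sigma)\tilde R(\sigma)}\,(k(s)+\tilde k(s))$. The Cauchy–Schwarz inequality and (3.3) now yield
$$\sum_{S_1(s)}gZ\le g(s)(k+\tilde k)(s),$$
$$\sum_{S_1(s)}g\sqrt{A\tilde A}\le g(s)\sqrt{P\tilde P}(s)\le g(s)\left(\sqrt{A\tilde A}-\sqrt{D\tilde D}\right)(s).$$
The first inequality is trivial in an endowment economy. Subtract the first and twice the second from (A.6), and sum over $s\in S_t$. This proves (i).

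*Step 4. The root.* With the same initial holdings, $R=\tilde R$ and $\omega=\tilde\omega$ at $s_0$, so $Z=2Rk^-$. By (3.2) and the arithmetic–geometric mean inequality,
$$r_iw_i+\tilde w_i/r_i\ge2x_i^0\sqrt{A\tilde A}+2k_i^0R.$$
Summing over $i$ proves (ii).

*Step 5. Future allocations control current wealth.* Let $\Gamma=\Delta+\sum_i|w_i-\tilde w_i|+|A-\tilde A|$. By Assumption 2, capital income $kf_s'(k)$ has derivative in $[0,M]$ with respect to the wage. Hence (3.4) gives $|A-\tilde A|\le\sum_i|w_i-\tilde w_i|+C\Delta$. Subtracting the two versions of (A.1), we obtain
$$\Gamma(s)\le C\sum_i\sum_{\sigma\succeq s}\frac{\pi_i(\sigma)}{\pi_i(s)}\Delta(\sigma).\tag{A.7}$$
Multiplying the Euler inequalities from $s$ to $\sigma$ on both paths gives $\pi_i(\sigma)/\pi_i(s)\le Cg(\sigma)/g(s)$. Define
$$J_m(s)^2=\sum_{j<m}\nu^j\sum_{\sigma\in S_j(s)}\frac{g(\sigma)}{g(s)}\Delta(\sigma)^2.$$
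Apply the Cauchy–Schwarz inequality to the first $m$ dates in (A.7), using Assumption 3(iii) and $\sum_j\nu^{-j}\beta^j<\infty$. The remaining dates contribute at most $C\beta^m$. Thus
$$\Gamma\le C(J_m+\beta^m)\qquad(0\le m\le\infty).\tag{A.8}$$

*Step 6. Bounds on $\Phi_t$.* By (3.4),
$$\phi=\sum_i(r_i-1)\left(w_i-\frac{\tilde w_i}{r_i}\right)+\left(\sqrt A-\sqrt{\tilde A}\right)^2-\left(\sqrt\omega-\sqrt{\tilde\omega}\right)^2.$$
The first and last terms are $O(\Gamma^2)$. The middle term is at most $|A-\tilde A|$, and at most $(A-\tilde A)^2/\tilde A$ if $\tilde A>0$. Since $\Gamma\le C$, we have $|\phi|\le C\Gamma$ in general and $|\phi|\le C\Gamma^2$ if $\inf\tilde P>0$.

Finally, $\sum_{S_t}gJ_m^2=\sum_{j<m}\nu^jX_{t+j}$. So (iii) follows from (A.8) and the Cauchy–Schwarz inequality, and (iv) follows from (A.8) with $m=\infty$. ∎

**Remark A.3.** If $X_t=0$ for all $t$, the two paths have the same $(P,k,c,w)$, by (A.7) and the strict monotonicity of the wage in capital. Similarly, a sequence of equilibria converges to a given equilibrium if the dividends converge and $X_t\to0$ for each $t$. Indeed, (4.2) keeps each $g(s)$ away from zero, so $\Delta(s)\to0$, and dominated convergence applies to (A.7).

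### A.4 Proof of Proposition 3.1

We may assume $\sum_t\xi_t<\infty$. Put $\Psi_t=\Phi_t-\sum_{j\ge t}\xi_j$. Then $\Psi_t\le\Phi_t$, and Lemma A.2(i) gives
$$X_t\le C(\Psi_{t+1}-\Psi_t).\tag{A.9}$$
If $\Psi_t\le0$ for all $t$, then $\sum_tX_t\le-C\Psi_0\le C\sum_t\xi_t$ by Lemma A.2(ii). Together with Remark A.3, this is the claim.

Suppose instead that $\Psi_{t_0}>0$. Let $\eta_n=2^n\Psi_{t_0}$ and
$$T_n=\{t\ge t_0:\eta_n\le\Psi_t<2\eta_n\},\qquad n\ge0.$$
Since $\Psi$ is nondecreasing, these sets are intervals, possibly empty or infinite, that partition the dates $t\ge t_0$.

Fix $\tau\in T_n$. For $t\in T_n$ with $t\le\tau$, let $Y_t=\sum_{j<\tau-t}\nu^jX_{t+j}$. Lemma A.2(iii) with $m=\tau-t$ gives
$$\eta_n\le C\sqrt{H_tY_t}+C\beta^{\tau-t}H_t.$$
One of the two terms is at least $\eta_n/2$, so
$$\frac1{H_t}\le\frac{CY_t}{\eta_n^2}+\frac{C\beta^{\tau-t}}{\eta_n}.$$
By (A.9), the sum of $Y_t$ over these dates is at most $C(\Psi_\tau-\Psi_{\min T_n})\le C\eta_n$. Since $\tau$ is arbitrary, $\sum_{t\in T_n}1/H_t\le C/\eta_n$. Summing over $n$ gives $\sum_t1/H_t<\infty$, a contradiction. ∎

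### A.5 Proof of Theorem 2

**Lemma A.4.** *Suppose $\inf\tilde P>0$. There are $z\in(\nu,1)$ and $C$, depending only on the constants in Lemma A.2, such that $\sum_tz^tH_t<\infty$ implies*
$$\Phi_t+\frac1C\sum_{j\ge0}z^jX_{t+j}\le\sum_{j\ge0}z^j\xi_{t+j}\quad\text{for all }t.$$

*Proof.* Since $|\Phi_t|,X_t,\xi_t\le CH_t$, all series below converge absolutely. Let $U=\sum_jz^jX_{t+j}$, and let $C_1,C_2$ be the constants in Lemma A.2(i) and (iv). Multiply (i) at date $t+j$ by $z^{j+1}$ and sum over $j$ to get
$$\Phi_t+\frac z{C_1}U\le(1-z)\sum_jz^j\Phi_{t+j}+\sum_jz^j\xi_{t+j}.$$
By (iv), $\sum_jz^j\Phi_{t+j}\le C_2U/(1-\nu/z)$. It remains to choose $z$ so close to 1 that $(1-z)C_2/(1-\nu/z)\le z/(2C_1)$. ∎

We now prove the theorem. Since $H_t\le\sqrt{Q_t\tilde Q_t}$, its first statement follows from Proposition 3.1.

Compare an equilibrium for the dividend $\varepsilon D$ with $\mathcal E^*$, and let constants depend on $\mathcal E^*$. Then $H_t\le C\sqrt{Q_t}$, and $\varepsilon\sum_tQ_td_t\le C$ by (3.6). For any $z\in(0,1]$, the Cauchy–Schwarz inequality and (3.6) give
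$$\sum_tz^t\xi_t\le A(s_0)^{1/2}\Big(\varepsilon\sum_tz^{2t}Q_t^*\bar d_t\Big)^{1/2}\le C\Big(\varepsilon\sum_tz^{2t}\bar d_t\Big)^{1/2}.\tag{A.10}$$

(i) As in (3.7), $\sum_t1/Q_t=\infty$. Hence $\sum_t\min\{1,1/Q_t\}=\infty$, and so $\sum_t1/H_t=\infty$. Proposition 3.1 and (A.10) with $z=1$ give $\sum_tX_t=O(\sqrt\varepsilon)$. Now apply Remark A.3.

(ii) Take $z$ from Lemma A.4 and set $\theta=z^2$. If $\liminf_td_t^{1/t}>\theta$, then $\limsup_tQ_t^{1/t}<1/\theta$, and hence $\sum_tz^tH_t<\infty$. Lemma A.4, Lemma A.2(ii), and (A.10) give $\sum_tz^tX_t\le C\sqrt\varepsilon$ for every equilibrium. Convergence follows from Remark A.3. For a pure bubble equilibrium with $\limsup_tQ_t^{1/t}<1/\theta$, the same argument gives $X_t=0$ for all $t$, so it equals $\mathcal E^*$. ∎

### A.6 Proof of Theorem 3

*Step 1. Lower bound on the price.* This step adapts the necessity argument of Hirano and Toda (2025). Choose $\kappa\in(0,1)$ such that $B=\kappa^2/\rho$ satisfies $B\limsup_td_t^{1/t}>1$. In particular, $B>1$. Let $\bar A$ be the bound on $A$ in Lemma A.1. Choose $\eta\in(0,1/M)$ so small that
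$$(1-M\eta)^2\ge\kappa,\qquad\frac x{(1+Mx)^2}\ge\kappa\min\{x,\eta\}\quad(0\le x\le\bar A).$$

Take any equilibrium with dividend $\varepsilon D$. Since all wealth is nonnegative, $y_i(1-MP)\le c_i\le y_i(1+MA)$ at every node. If $P(s)\le\eta$, then (4.2) and Assumption 1 give $q(\sigma)\ge\kappa q^0(\sigma)/(1+MA(\sigma))^2$ on $S_1(s)$. Therefore
$$P(s)\ge\kappa^2\sum_{\sigma\in S_1(s)}q^0(\sigma)\min\{A(\sigma),\eta\}.$$
Let $m_t=\min\{\eta,\min_{S_t}A/v\}$. Since $v\le1$, condition (4.1) shows that, whether or not $P(s)\le\eta$,
$$P(s)/v(s)\ge\min\{\eta,Bm_{t+1}\}\qquad(s\in S_t).$$
Iterating gives $m_t\ge\min\{\eta,B^j\varepsilon d_{t+j}\}$ for all $j$. By the choice of $B$, $m_t=\eta$ for all $t$. Hence $P\ge\underline P:=\eta\inf v$.

*Step 2. Conclusions.* By (3.3), every equilibrium has $Q_t\le C/\underline P$. So $H_t$ is bounded for any two equilibria, and Proposition 3.1 proves (i).

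On $S_t$ we have $P\ge A/(1+\bar d_t/\underline P)$. Hence, for all $j$,
$$\sum_{S_j(s)}pP\ge p(s)P(s)\prod_t(1+\bar d_t/\underline P)^{-1},$$
which is positive if $\sum_t\bar d_t<\infty$. This proves (ii).

By Step 1 of §A.2, every sequence $\varepsilon_n\downarrow0$ has a subsequence along which the equilibria converge to a pure bubble equilibrium with $P\ge\underline P$. By Theorem 2 this limit is unique, which proves (iii). ∎

### A.7 Proof of Theorem 4

Take $\mathcal E^*$ as the second path in §A.3. Since $p_t^*P_t^*=P_0^*$, we have $1/C\le p_t^*\le C$. Let $\theta=z^2$ with $z$ from Lemma A.4, and consider any equilibrium with $D_t=\varepsilon\lambda^t$. Constants may now depend on $\mathcal E^*$ and $\lambda$, but not on $\varepsilon$ or the initial holdings.

*Step 1. Geometric decay of $X_t$.* By (3.6), $p_tD_t\le C$. Hence $\sum_tz^tH_t<\infty$ and $\xi_t\le C\sqrt\varepsilon\lambda^{t/2}$. Let $L_t=\sum_{j\ge t}\xi_j-\Phi_t$. Lemma A.4 gives $L_t\ge0$, and Lemma A.2(i) gives $X_t\le C(L_t-L_{t+1})$. By Lemma A.2(iv), there is $C_3\ge1$ such that, for all $m\ge1$,
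$$L_t\le C_3\left(L_t-L_{t+m}+\nu^mL_t+\sqrt\varepsilon\lambda^{t/2}\right).$$
Choose $m$ with $C_3\nu^m\le1/2$. Then $L_{t+m}\le(1-1/(2C_3))L_t+\sqrt\varepsilon\lambda^{t/2}$. Consequently, for some $\zeta\in(0,1)$,
$$X_t\le C(L_0+\sqrt\varepsilon)\zeta^{2t},\qquad L_0\le C.\tag{A.11}$$

*Step 2. Proof of (ii) and (i).* Let $h_t=(p_t/p_t^*)^{1/4}$, so that $X_t=p_t^*h_t^2\Delta_t^2$. By (A.2),
$$|\log(q_{t+1}/q_{t+1}^*)|\le C(\Delta_t+\Delta_{t+1})\le C.\tag{A.12}$$
Therefore
$$|h_{t+1}-h_t|\le C\left(\sqrt{X_t}+\sqrt{X_{t+1}}\right)\le C(L_0+\sqrt\varepsilon)^{1/2}\zeta^t,\tag{A.13}$$
and $h_t$ converges geometrically to some $h_\infty\ge0$. In particular, $p_t$ is bounded in every equilibrium. Proposition 3.1 then gives uniqueness.

If $h_\infty>0$, then (A.11) and (A.7) show that the equilibrium approaches $\mathcal E^*$. Also $p_tP_t\to h_\infty^4P_0^*>0$, so there is a bubble. If $h_\infty=0$, then $p_t$ and $p_tP_t$ vanish geometrically. This proves (ii).

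For (i), repeat the argument for two persistent paths, with constants depending on both. In that case $\xi_t=0$, $H_t$ is bounded, and $h_t$ is bounded away from zero.

*Step 3. Nearby initial holdings.* Since $r_i$, $1/r_i$, and $A$ are uniformly bounded, Step 4 in the proof of Lemma A.2 gives $\Phi_0\ge-o(1)$ as the holdings tend to those of $\mathcal E^*$. So $L_0$ is small when the holdings are close and $\varepsilon$ is small. Since $h_0=1$, (A.13) then gives $h_t\ge1/2$ for all $t$.

*Step 4. Risk aversion at most 1.* Let $\varrho_i=r_i^2$ and $\chi_t=\log(p_t/p_t^*)$. We show that $\chi_t\ge-C$. In an endowment economy, omit the wage and capital terms below.

Since $cu_{is}'(c)$ is nondecreasing, $(\varrho_i-1)(\varrho_ic_i-c_i^*)\le0$. Together with $1-1/x\le\log x\le x-1$, this gives
$$\varrho_i(c_i-y_i)-(c_i^*-y_i)\log\varrho_i\le c_i-y_i,$$
$$\varrho_i\omega-\omega^*\log\varrho_i\ge\omega^*+\omega^*\log(\omega/\omega^*).$$
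Concavity of $f_t$ gives $f_t(k_{t-1})\le\omega_t^*+R_t^*k_{t-1}$. For $t\ge1$, convexity of $\log R$ in $\log\omega$ gives
$$-\omega_t^*\log(\omega_t/\omega_t^*)\le R_t^*k_{t-1}^*\log(R_t/R_t^*)=R_t^*k_{t-1}^*(\chi_{t-1}-\chi_t).$$
Combining these four inequalities with (3.5), we obtain at each date $t\ge1$
$$\sum_i(\varrho_in_i-n_i^*\log\varrho_i)\le D_t+R_t^*k_{t-1}-k_t+R_t^*k_{t-1}^*(\chi_{t-1}-\chi_t).\tag{A.14}$$

Let $\Lambda_{it}=\varrho_{it}e^{-\chi_t}$ and $N_t=\sum_i(\Lambda_{it}p_tw_{it}-p_t^*w_{it}^*\log\Lambda_{it})$. By (4.2), $\Lambda_{i,t+1}\ge\Lambda_{it}$ if $w_{i,t+1}>0$, and $\Lambda_{i,t+1}\le\Lambda_{it}$ if $w_{i,t+1}^*>0$. For borrowers, $\Lambda_{it}$ is constant. So (3.1) gives
$$N_{t+1}\ge N_t-p_t^*\sum_i(\varrho_in_i-n_i^*\log\varrho_i)-p_t^*\chi_t\sum_in_i^*.$$
Substitute (A.14), $\sum_in_i^*=R_t^*k_{t-1}^*-k_t^*$, and $p_t^*R_t^*=p_{t-1}^*$. With $K_t=p_t^*(k_t+k_t^*\chi_t)$, the result is
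$$N_{t+1}-K_t\ge N_t-K_{t-1}-p_t^*D_t.$$
Hence $N_t-K_{t-1}\ge-C$. On the other hand, (3.4) and (A.12) give
$$N_t-K_{t-1}=P_0^*\chi_t+p_{t-1}^*k_{t-1}^*(\chi_t-\chi_{t-1})+O(1)=P_0^*\chi_t+O(1).$$
Thus $\chi_t\ge-C$.

*Step 5. Proof of (iii).* In the situations of Steps 3 and 4, $h_t\ge1/C$ uniformly in $t$ and $\varepsilon$. So case (a) holds, and $|A_t-P_t^*|\le C\zeta^t$ by (A.11) and (A.7). By Step 1 of §A.2, limit points exist as $\varepsilon\downarrow0$, and each is a pure bubble equilibrium satisfying this bound. Its asset price is bounded away from zero at late dates and, by (3.3), is positive at earlier ones. It is therefore persistent, and it is unique by Theorem 2. ∎

### A.8 Proof of Proposition 2.1

(i) This is the familiar indeterminate monetary steady state (see Grandmont, 1985). Since $\gamma>2$, we can choose $b>0$ small and $a$ large so that
$$\frac\gamma{1+b}-1>1+\frac\gamma{a-1}.$$
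Set $\pi=((1+b)/(a-1))^\gamma$, so that $P_t=A_{t+1}=1$ solves (2.1). By the implicit function theorem, (2.1) has a local solution $A_{t+1}=\psi(P_t)$ with $\psi(1)=1$. The displayed inequality gives $|\psi'|\le\kappa<1$ on some interval $I=[1-\eta,1+\eta]\subset(0,a)$. If $\sup_tD_t\le(1-\kappa)\eta$, the recursion $P_{t+1}=\psi(P_t)-D_{t+1}$ stays in $I$. So every $P_0\in I$ starts an equilibrium.

(ii) Let $h_t=2^{-t}+\sum_j2^{-|t-j|}\sqrt{D_j}$. Then $\sum_th_t<\infty$, $D_t\le h_t^2$, and $b_{t+1}:=h_{t+1}/h_t\in[1/2,2]$. Set $b_0=1$. With $P_t=h_t/v_t$, equation (2.1) becomes
$$v_t=2h_t+\frac{v_{t+1}}{1+\varepsilon v_{t+1}D_{t+1}/h_{t+1}}.$$
Fix $x>0$ and solve backward from $v_T=x$. For $t<T$,
$$2h_t\le v_t\le\bar v:=x+2\sum_jh_j,\qquad|v_t-v_{t+1}|\le2h_t+\bar v^2h_{t+1}.$$
A diagonal limit as $T\to\infty$ solves the recursion and satisfies $0<P_t\le1/2$ and $v_t\to x$. Different values of $x$ thus give different equilibria. ∎

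## References

Aiyagari, S. R., and D. Peled (1991). "Dominant root characterization of Pareto optimality and the existence of optimal equilibria in stochastic overlapping generations models." *Journal of Economic Theory* 54, 69–83.

Auerbach, A. J., and L. J. Kotlikoff (1987). *Dynamic Fiscal Policy*. Cambridge University Press.

Balasko, Y., and K. Shell (1980). "The overlapping-generations model, I: The case of pure exchange without money." *Journal of Economic Theory* 23, 281–306.

Bloise, G., and A. Citanna (2015). "Uniqueness of competitive equilibrium with solvency constraints under gross-substitution." *Journal of Mathematical Economics* 61, 287–295.

Bloise, G., and A. Citanna (2019). "Asset shortages, liquidity and speculative bubbles." *Journal of Economic Theory* 183, 952–990.

Bosi, S., C. Le Van, and N.-S. Pham (2025). "To bubble or not to bubble: Asset price dynamics and optimality in OLG economies." arXiv:2508.03230.

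Brock, W. A., and J. A. Scheinkman (1980). "Some remarks on monetary policy in an overlapping generations model." In *Models of Monetary Economies*. Federal Reserve Bank of Minneapolis.

Cass, D. (1972). "On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization." *Journal of Economic Theory* 4, 200–223.

Gottardi, P., and F. Kubler (2015). "Dynamic competitive economies with complete markets and collateral constraints." *Review of Economic Studies* 82, 1119–1153.

Grandmont, J.-M. (1985). "On endogenous competitive business cycles." *Econometrica* 53, 995–1045.

Hirano, T., and A. A. Toda (2023). "Equilibrium selection in pure bubble models by dividend injection." arXiv:2303.05636. Accepted at *Economic Theory*.

Hirano, T., and A. A. Toda (2025). "Bubble necessity theorem." *Journal of Political Economy* 133, 111–145.

Kehoe, T. J., and D. K. Levine (1990). "The economics of indeterminacy in overlapping generations models." *Journal of Public Economics* 42, 219–243.

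Kehoe, T. J., D. K. Levine, A. Mas-Colell, and M. Woodford (1991). "Gross substitutability in large-square economies." *Journal of Economic Theory* 54, 1–25.

Kocherlakota, N. R. (1992). "Bubbles and constraints on debt accumulation." *Journal of Economic Theory* 57, 245–256.

Mas-Colell, A., M. D. Whinston, and J. R. Green (1995). *Microeconomic Theory*. Oxford University Press.

McKenzie, L. W. (1976). "Turnpike theory." *Econometrica* 44, 841–865.

Nash-Williams, C. St. J. A. (1959). "Random walk and electric currents in networks." *Proceedings of the Cambridge Philosophical Society* 55, 181–194.

Pham, N.-S., and A. A. Toda (2025). "Global characterization of equilibria in Tirole's (1985) model with a dividend-paying asset." arXiv:2501.16560.

Pham, N.-S., and A. A. Toda (2026). "Comment on 'Asset bubbles and overlapping generations'." arXiv:2507.12477. Accepted at *Econometrica*.

Samuelson, P. A. (1958). "An exact consumption-loan model of interest with or without the social contrivance of money." *Journal of Political Economy* 66, 467–482.

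Santos, M. S., and M. Woodford (1997). "Rational asset pricing bubbles." *Econometrica* 65, 19–57.

Tirole, J. (1985). "Asset bubbles and overlapping generations." *Econometrica* 53, 1499–1528.

Toda, A. A., and K. J. Walsh (2024). "Recent advances on uniqueness of competitive equilibrium." *Journal of Mathematical Economics* 113, 103008.

Toupin, R. A. (1965). "Saint-Venant's principle." *Archive for Rational Mechanics and Analysis* 18, 83–96.

Weil, P. (1987). "Confidence and the real value of money in an overlapping generations economy." *Quarterly Journal of Economics* 102, 1–22.

Wilson, C. A. (1981). "Equilibrium in dynamic models with an infinity of agents." *Journal of Economic Theory* 24, 95–111.
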